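# Tree Edit Distance with Small Costs Is Equivalent to Bounded-Difference Min-Plus Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edit distance between two ordered trees with $n$ nodes can be computed in $O(n^3)$ time, and in $\tilde O(n^{(3+\omega)/2})$ time for unit costs. With large costs the problem is tied to all-pairs shortest paths, but no reduction has explained the second exponent. We prove that, for bounded integer costs, computing the distances between all pairs of subtrees has exactly the complexity of the min-plus product of bounded-difference matrices. This holds even if every operation costs 1 or 2. For unit costs, we reduce from the bounded-difference triangle problem on matrices described by small formulas. For trees of depth $d\le\sqrt n$ and polynomially bounded costs, we raise the known conditional lower bound from $n^2d$ to $n^2d^2$, up to the savings possible for minimum-weight triangle. We also show that a faster min-plus product improves the $O(n^2d^2)$ bound of Zhang and Shasha.

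## 1 Introduction

Ordered labeled trees describe XML documents, parse trees and the secondary structure of RNA. Their standard measure of similarity is the *tree edit distance* [21]. The distance $\delta(F,G)$ is the least cost of turning $F$ into $G$ by deleting, inserting and relabeling nodes, with at most one operation per node. Deleting or inserting label $\tau$ costs $c_{\rm del}(\tau)$, and changing $\tau$ to $\tau'$ costs $c_{\rm rel}(\tau,\tau')$. Costs are nonnegative integers, given in a table. Under *unit costs*, every operation costs 1.

RNA comparison shows two common features of real inputs: the scores are small integers, and the depth of a tree is far below its size. We study how each feature affects the complexity.

Besides computing $\delta(F,G)$, we consider the *all-subtrees problem*: compute $\delta(F_v,G_w)$ for all nodes $v\in F$ and $w\in G$, where $F_v$ is the subtree rooted at $v$. The classical algorithms all solve this problem. Demaine, Mozes, Rossman and Weimann [11] showed that every decomposition strategy computes the distances between all root-deleted subtrees, and these yield the subtree distances in quadratic time.

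A matrix is *$W$-bounded-difference* ($W$-BD) if horizontally or vertically adjacent entries differ by at most $W$. Negating entries exchanges min and max, so we work with the product $(C\otimes C')[i,j]=\max_k(C[i,k]+C'[k,j])$. The *triangle problem* for three matrices asks for
$$\max_{i,k,j}\ \big(C_1[i,k]+C_2[k,j]+C_0[j,i]\big).$$

**Previous results.** For trees with at most $n$ nodes, Tai [21] gave an $O(n^6)$ algorithm. Zhang and Shasha [22] obtained $O(n^4)$, and $O(n^2d^2)$ for depth $d$. Klein [17] obtained $O(n^3\log n)$. Demaine et al. [11] reached $O(n^3)$ and proved this optimal among decomposition strategies.

For large costs, Bringmann, Gawrychowski, Mozes and Weimann [6] reduced the general triangle problem to tree edit distance. Nogler et al. [20] reduced tree edit distance to min-plus product. Alman and Vassilevska Williams [3] recently computed that product in $O(n^{2.9995})$ time for polynomially bounded entries.

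For unit costs, Mao [19] broke the cubic barrier by a reduction to BD product that loses a polynomial factor; see also [12]. Nogler et al. [20] gave a reduction without polynomial loss to the more general *monotone* product. It yields $\tilde O(n^{(3+\omega)/2})$ time [10,16], where $\omega$ is the matrix multiplication exponent. This is also the best known bound for BD product, which underlies the fastest algorithms for RNA folding and language edit distance [7].

No converse reduction was known for small costs. For unit costs, the best published lower bound is the quadratic one inherited from strings [14,15]. Fischer's lower bound for monotone product [13] bounds differences in only one direction, so it does not cover BD matrices.

For depth $d$, Charalampopoulos, Gawrychowski, Mozes and Weimann [9] proved a conditional lower bound of $n^2d^{1-o(1)}$. They left open whether $n^2d^2$ is the right bound outside decomposition strategies.

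**Our results.** Our main theorem identifies the complexity of the all-subtrees problem for bounded costs.

**Theorem 1.** *For every $c>2$, the following are equivalent.*

1. *For every constant $W$, the product of two $N\times N$ $W$-BD matrices can be computed in $O(N^c)$ time.*
2. *For every constant $W$, the all-subtrees problem with costs at most $W$ can be solved in $O(n^c)$ time.*
3. *The all-subtrees problem can be solved in $O(n^c)$ time when insertions and deletions cost 1 and every change of label costs 1 or 2.*

*Moreover, computing just $\delta(F,G)$ in $O(n^c)$ time for the costs in (3) solves the triangle problem for $O(1)$-BD matrices in $O(N^c)$ time.*

The lower bound of [11] thus has a counterpart for arbitrary algorithms. Improving the exponent $(3+\omega)/2$ in (3) would improve it for BD product, and hence for RNA folding and language edit distance [7]. Both reductions also work for growing $W$, changing $W$ by only a constant factor. They are deterministic; with randomized subroutines, error reduction costs a logarithmic factor.

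A unit-cost instance has only $O(n\log n)$ bits, so it cannot encode an arbitrary matrix of comparable dimension. Call a matrix with $O(\log N)$-bit entries *$s$-explicit* if its rows and columns carry given $s$-bit labels, and each bit of an entry is computed from the two labels by a given Boolean formula of size at most $s$.

**Theorem 2.** *The triangle problem for $s$-explicit $1$-BD matrices of dimension $N$ reduces, in $N\cdot\mathrm{poly}(s,\log N)$ time, to one unit-cost tree edit distance.*

We know of no algorithm that is faster on $N^{o(1)}$-explicit instances than on general ones. Our last theorem addresses the question of [9].

**Theorem 3.** *Let costs be polynomially bounded.*

- *(a) Suppose $N\times N$ products with $O(\log n)$-bit entries take $O(N^c)$ time, where $c>2$. Then the all-subtrees problem for depth $d\le\sqrt n$ takes $O(n^2d^{2c-4}\log^3n)$ time.*
- *(b) The triangle problem with index ranges $d^2,N,N$, where $d^2\le N$, reduces in $O(N^2)$ time to the distance between two trees with $O(N)$ nodes and depth at most $d+4$.*

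By (b), depth $O(\sqrt n)$ already encodes the full triangle problem. More generally, an $O(n^2d^{2-\varepsilon})$ algorithm for $d=\Theta(n^\theta)$, with $\theta\le1/2$, would solve that problem in $O(N^{3-\varepsilon\theta})$ time. By (a) and [3], time $\tilde O(n^2d^{1.999})$ suffices when $d=n^{\Omega(1)}$; products of dimension below $d$ are done naively.

These results do not lower the exponent $(3+\omega)/2$. The exact equivalence is for the all-subtrees problem. For a single distance, our lower bounds start from triangle problems and our upper bounds use products.

**Roadmap.** Section 2 sets up notation and a decomposition of trees. Section 3 gives the algorithms, and Section 4 the lower bounds. Section 5 concludes.

## 2 Background and Framework

### 2.1 Mappings and windows

A *mapping* is a one-to-one set of pairs in $F\times G$ that preserves ancestry and left-to-right order. The *gain* of a pair is
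$$\eta(v,w)=c_{\rm del}(v)+c_{\rm del}(w)-c_{\rm rel}(v,w).$$
Let $\mathrm{sim}(F,G)$ be the largest total gain of a mapping. Then $\delta(F,G)$ is the cost of deleting all nodes of both trees, minus $\mathrm{sim}(F,G)$ [21]. For two paths, a mapping is an alignment of strings.

Replacing negative gains by 0 does not change sim. For costs at most $W$ we may therefore assume $0\le\eta\le K=2W$. Conversely, any gain table with values in $[0,K]$ is realized by distinct labels, $c_{\rm del}=K$ and $c_{\rm rel}=2K-\eta$. For $K=1$, these are the costs of Theorem 1(3).

Write each tree as a string of parentheses, and number the gaps of this string from 0 to twice the number of nodes. Let $\mathrm{in}(v)$ be the gap before the opening parenthesis of $v$, and $\mathrm{out}(v)$ the gap after its closing one. A *point* is a pair of gaps, one from each tree. Points are compared coordinatewise.

For $e=(v,w)$, put $\mathrm{in}(e)=(\mathrm{in}(v),\mathrm{in}(w))$, and likewise for $\mathrm{out}(e)$. Write $\mathrm{in}^+(e)=\mathrm{in}(e)+(1,1)$ and $\mathrm{out}^-(e)=\mathrm{out}(e)-(1,1)$.

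For $Z\subseteq F\times G$ and $p\le q$, let $S_Z(p,q)$ be the largest gain of a mapping contained in $Z$ whose pairs satisfy $p\le\mathrm{in}(e)$ and $\mathrm{out}(e)\le q$. We say that such a mapping lies in the *window* $(p,q)$. For $p\not\le q$, put
$$S_Z(p,q)=-K\,\|(p-q)^+\|_1 .$$

**Lemma 1.** *$S_Z$ is nonincreasing in $p$ and nondecreasing in $q$. Changing one coordinate by 1 changes it by at most $K$. For all points $p,r,q$,*
$$S_Z(p,r)+S_Z(r,q)\le S_Z(p,q).$$

*Proof.* Removing one parenthesis from a window destroys at most one pair. If a unit change destroys the relation $p\le q$, then one side of the window was empty, and the value drops from 0 to $-K$. For $p\not\le q$, the first two claims follow from the formula.

If $p\le r\le q$, the inequality follows by taking the union of two mappings. If $r\not\le q$, then
$$S_Z(p,q)\ge S_Z(p,\min(r,q))\ge S_Z(p,r)-K\|(r-q)^+\|_1,$$
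as required. The case $p\not\le r$ is symmetric. ∎

Let $\mathrm{jump}(e)$ be the largest gain of a mapping between $F_v$ and $G_w$ that contains $e=(v,w)$. Thus
$$\mathrm{jump}(e)=\eta(e)+S_{F\times G}(\mathrm{in}^+(e),\mathrm{out}^-(e)).$$
The value $\mathrm{sim}(F_v,G_w)$ is the maximum of jump over $F_v\times G_w$. Indeed, either a root is matched and its pair encloses all other pairs, or $(v,w)$ can be added. So the jump values solve the all-subtrees problem in $O(|F||G|)$ further time.

The *alignment graph* (see [20]) has the points as vertices. Its edges are unit steps that increase one coordinate, of weight 0, and *jumps* $\mathrm{in}(e)\to\mathrm{out}(e)$, of weight $\mathrm{jump}(e)$. For $p\le q$, a longest path from $p$ to $q$ has weight $S_{F\times G}(p,q)$.

A mapping in the window $(p,q)$ has a *route*: a path from $p$ to $q$ whose jumps are its outermost pairs. Any vertex $r$ of the route splits the mapping between the windows $(p,r)$ and $(r,q)$.

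### 2.2 Clusters

A *cluster* is a set of nodes whose parentheses form $U\setminus H$. Here $U$ is a balanced substring, and $H$ is a possibly empty balanced substring of $U$. The following decomposition is in the spirit of top trees [4].

**Lemma 2.** *A cluster with $s\ge2$ nodes can be partitioned, in $O(s)$ time, into a list of at most seven clusters with at most $s/2$ nodes each. No node lies in a later part than one of its ancestors.*

*Proof.* Grow $H$ into $U$, adding one adjacent subtree or one enclosing node at a time. Let $U_1\subset U_2$ be the step at which the number of added nodes first exceeds $s/2$. Use the parts $U_1\setminus H$, $U_2\setminus U_1$ and $U\setminus U_2$, in this order.

Only the middle part can be too large, and then it is a subtree $T$. Let $t$ be its deepest node with $|T_t|>s/2$. Divide the child subtrees of $t$ into the longest prefix with at most $s/2$ nodes, the next subtree, and the rest. Replace $T$ by these three groups, followed by $\{t\}$ and $T\setminus T_t$. ∎

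We form clusters at levels $j=\lceil\log_2n\rceil,\dots,0$, starting from the whole tree. A level-$j$ cluster with more than $2^{j-1}$ nodes is split by Lemma 2; any other is its own only child. Level-$j$ clusters have at most $2^j$ nodes. A tree with $m$ nodes has $O(1+m/2^j)$ of them, since fewer than $m/2^{j-1}$ clusters are split at level $j$.

Let $\mathrm{gaps}(A)$ be the set of gaps adjacent to a parenthesis of $A$. Let $\partial A$ consist of the at most four gaps that lie between a parenthesis of $A$ and a parenthesis outside $A$. For clusters $A$ of $F$ and $B$ of $G$, define
$$R(A,B)=\mathrm{gaps}(A)\times\mathrm{gaps}(B),$$
$$\partial(A,B)=\{(a,b)\in R(A,B): a\in\partial A\text{ or }b\in\partial B\}.$$
The *boundary* $\partial(A,B)$ is a union of $O(1)$ axis-parallel segments. Two facts follow directly from the definitions.

- $(*)$ If $e\notin A\times B$, then any endpoint of its jump that lies in $R(A,B)$ lies in $\partial(A,B)$.
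- $(**)$ If exactly one endpoint of a unit step lies in $R(A,B)$, then it lies in $\partial(A,B)$.

## 3 The Algorithm

We apply nested dissection [18] to the alignment graph, as is done for strings in [5]. The obstacle is that jump weights are themselves distances in this graph. We handle it by admitting pairs of nodes in a descendants-first order. Every table we keep is a restriction of some $S_Z$, so Lemma 1 makes it BD.

Call $Z$ *closed* if $(v,w)\in Z$ implies $F_v\times G_w\subseteq Z$. The procedure $\mathrm{Solve}(A,B)$ takes two clusters of the same level. It assumes that the current set $Z$ is closed and disjoint from $A\times B$, and that $Z'=Z\cup(A\times B)$ is closed. It receives $S_Z$ on all pairs of points of $\partial(A,B)$, and returns $S_{Z'}$ on those pairs. The first call is $\mathrm{Solve}(F,G)$, with $Z=\emptyset$ and an empty boundary.

**The Algorithm.** At level 0, let $\Gamma=R(A,B)$. At higher levels, let $\Gamma$ be the union of the boundaries $\partial(A_i,B_k)$ over the children $A_i$ of $A$ and $B_k$ of $B$. In both cases $\partial(A,B)\subseteq\Gamma$. We maintain a table on $\Gamma\times\Gamma$.

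1. Compute
$$S_Z=\max\{S_\emptyset,\ S_\emptyset\otimes S_Z\otimes S_\emptyset\},$$
where both inner indices range over $\partial(A,B)$.

2. At level 0, we have $A\times B=\{e\}$. Record $\mathrm{jump}(e)=\eta(e)+S_Z(\mathrm{in}^+(e),\mathrm{out}^-(e))$, and compute
$$S_{Z'}(p,q)=\max\{S_Z(p,q),\ S_Z(p,\mathrm{in}(e))+\mathrm{jump}(e)+S_Z(\mathrm{out}(e),q)\}.$$

3. At higher levels, visit the pairs $(A_i,B_k)$ in lexicographic order. Let $Y$ be the current set and $Y'=Y\cup(A_i\times B_k)$. Call $\mathrm{Solve}(A_i,B_k)$, and update the table to
$$S_{Y'}=\max\{S_Y,\ S_Y\otimes S_{Y'}\otimes S_Y\}.$$
Both inner indices range over $\partial(A_i,B_k)$, and the middle factor is the table returned by the call.

**Lemma 3.** *Every call satisfies the assumptions of Solve, and the formulas in steps (1)–(3) are correct.*

*Proof.* The ordering in Lemma 2 keeps the current set closed throughout step (3). In each table update, the right side is at most the left side, by Lemma 1 and monotonicity of $S_Z$ in $Z$. The reverse inequality is immediate for $p\not\le q$, and also when the optimal mapping is empty. Otherwise, fix an optimal mapping for the left side in the window $(p,q)$, and its route.

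In step (1), the route starts in $R(A,B)$ and has no jump from $A\times B$. If its first jump starts in $R(A,B)$, it starts on the boundary, by $(*)$. Otherwise the route passes through the boundary earlier, by $(**)$. Symmetrically, it visits the boundary at or after the end of its last jump. The whole mapping lies in the window between these two boundary points.

In step (2), all pairs nested inside $e$ belong to $Z$, because $Z'$ is closed. Hence the recorded value is correct. No pair of $Z$ encloses $e$, because $Z$ is closed and $e\notin Z$. So a mapping that uses $e$ has $e$ on its route, which gives the formula.

For step (3), first observe that a point of $\Gamma$ in $R(A_i,B_k)$ lies in $\partial(A_i,B_k)$. Indeed, suppose its first coordinate lies in $\partial A_{i'}$. Either $i'=i$, or this gap separates parentheses of $A_i$ and $A_{i'}$. The second coordinate is treated in the same way.

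If no jump of the route belongs to $A_i\times B_k$, then the whole mapping lies in the closed set $Y$. Otherwise let $r$ and $r'$ be the first and last vertices of the route in $R(A_i,B_k)$. Both lie in $\partial(A_i,B_k)$, by the observation, $(*)$ and $(**)$. Jumps before $r$ and after $r'$ have an endpoint outside this region. They therefore belong to $Y$, and so do the pairs nested inside them. Splitting the mapping at $r$ and $r'$ gives the formula. ∎

**Time Complexity.** Let $n\ge m$ be the sizes of the two trees. Building the clusters takes $O(n\log n)$ time.

**Lemma 4.** *A call at level $j$ needs, apart from recursion, $O(1)$ products of $2W$-BD matrices of dimension $O(\min(2^j,m))$. If a product of dimension $N$ takes $O(N^c)$ time, where $c>2$, then all calls together take $O(nm^{c-1})$ time.*

*Proof.* The set $\Gamma$ is a union of $O(1)$ segments of length $O(2^j)$. While the smaller tree is unsplit, it has no boundary gaps, so all segments run along that tree and have length $O(m)$.

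By Lemma 1, the block of any $S_Z$ indexed by two segments is $2W$-BD. Products and entrywise maxima preserve this property. Blocks can be made square by repeating their last row or column.

There are $O(n/m)$ calls with $2^j\ge m$, and $O(nm/4^j)$ calls at each lower level $j$. The total time is
$$O\Big(\frac nm\, m^c+\sum_{2^j<m}\frac{nm}{4^j}\,2^{jc}\Big)=O(nm^{c-1}).\qquad∎$$

This proves (1)⇒(2) in Theorem 1. The implication (2)⇒(3) is trivial.

**Shallow Trees.** We prove Theorem 3(a). Put $D=d^2$. First apply Lemma 4 to each maximal subtree with fewer than $D$ nodes, against the whole other tree. These subtrees are disjoint within each tree, so this takes $O(n^2D^{c-2}+n^2\log n)$ time.

Next, decompose both trees into heavy paths. Consider heavy paths $\pi\subseteq F$ and $\pi'\subseteq G$ whose top subtrees have sizes $n_1,n_2\ge D$. Process such pairs in increasing order of $n_1+n_2$. All jump values between the two subtrees are then known, except those of the at most $D$ pairs in $\pi\times\pi'$.

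Delete these unknown jumps from the alignment graph of the two subtrees, and let $\mathrm{dist}$ denote longest-path weight in what remains. A route contains at most one jump from $\pi\times\pi'$, since any two such pairs in a mapping are nested. Hence, for $e\in\pi\times\pi'$, the value $\mathrm{jump}(e)-\eta(e)$ is the maximum of $\mathrm{dist}(\mathrm{in}^+(e),\mathrm{out}^-(e))$ and the values
$$\mathrm{dist}(\mathrm{in}^+(e),\mathrm{in}(e'))+\mathrm{jump}(e')+\mathrm{dist}(\mathrm{out}(e'),\mathrm{out}^-(e)),$$
where $e'\in\pi\times\pi'$ is nested inside $e$. Given dist between the $O(D)$ points that occur here, called *terminals*, the recurrence takes $O(D^2)$ time.

To compute these distances, cluster the two subtrees. Assign an edge with head $(a,b)$ to the pair formed by parentheses number $\max(a,1)$ and $\max(b,1)$. The *piece* $(A,B)$ consists of the edges assigned to parentheses of $A$ and $B$. Its edges have both ends in $R(A,B)$, so different pieces of one level meet only in boundary points. Its *portals* are its boundary points and the terminals in $R(A,B)$.

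Suppose we know the portal-to-portal distances inside each of several pieces of one level. We can then compute distances in their union, from a given set of portals, by the following *sweep*.

A cluster occupies at most two intervals of parentheses, so a piece has at most four *boxes*, each a product of two intervals. Visit all boxes in lexicographic order. At each box, multiply the current matrix of distances from the sources to the portals of its piece by the matrix of that piece.

To see that this is correct, cut a path into maximal subpaths inside single pieces. These subpaths start and end at portals. The boxes of their last edges strictly increase, so the sweep relaxes the subpaths in order.

A sweep over the children of a level-$j$ piece with $t$ terminals computes its matrix in $O((2^j+t)^c)$ time. Each terminal lies in at most four regions per level. All matrices up to level $\lceil\log_2D\rceil$ therefore take $O(n_1n_2D^{c-2}\log D)$ time. One final sweep, from the terminals over the $O(n_1n_2/D^2)$ pieces of that level, takes $O(n_1n_2D^{c-2})$ time.

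Every node lies below $O(\log n)$ heavy-path tops, so the products $n_1n_2$ sum to $O(n^2\log^2n)$. Theorem 3(a) follows. ∎

## 4 Tight Lower Bounds

We first give one construction that encodes three BD matrices in a pair of trees. We instantiate it with small costs and then with unit costs. Shallow trees need a different construction.

### 4.1 Bounded costs

Let matrices be indexed by $0,\dots,N$. A *spine pair* for a matrix $C$, with slopes $h,h'$, consists of two strings $X,Y$ and gains between their symbols. Each string is cut into nonempty consecutive *levels* $0,\dots,N$. For some known constant $\kappa$, the suffixes beginning at levels $x$ and $y$ must satisfy
$$\mathrm{sim}(X_{\ge x},Y_{\ge y})=\kappa-hx-h'y+C[y,x]\qquad(0\le x,y\le N).$$

Let $C_0,C_1,C_2$ be $W$-BD. Take spine pairs $(X_t,Y_t)$ for them, with constants $\kappa_t$ and common slopes $h,h'\ge W$. The index $t$ is taken modulo 3.

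To build $F$, make $X_0$ a path read from bottom to top. Below its lowest node hang the paths $X_1$ and $X_2$, in this left-to-right order, each read from top to bottom. For each edge joining levels $g$ and $g+1$ of $X_t$, attach a *group* of leaves, numbered $g$, to the upper end of that edge. Groups go on the left of $X_0$, and on the right of $X_1$ and $X_2$.

Build $G$ from the $Y_t$ in the same way, but with groups on the right of $Y_0$ and on the left of $Y_1$ and $Y_2$.

All groups have the same size. Any leaf attached to $X_t$ and any leaf attached to $Y_{t+1}$ have the same gain, chosen so that matching two whole groups gains $h+h'$. A mapping is *regular* if it uses only such leaf pairs and pairs from the sets $X_t\times Y_t$.

**Lemma 5.**

*(a) The best regular mapping has gain*
$$\kappa_0+\kappa_1+\kappa_2+\max_{i,k,j}\big(C_1[i,k]+C_2[k,j]+C_0[j,i]\big).$$

*(b) Suppose instead that $X_0$ and $Y_0$ have one node per level and zero gains. Then the best regular mapping between the subtrees rooted at level $i$ of $X_0$ and level $j$ of $Y_0$ has gain*
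$$\kappa_1+\kappa_2+hi+h'j+(C_1\otimes C_2)[i,j].$$

*Proof.* Given a regular mapping, let $x_t$ be the least level of $X_t$ with a matched node, or $N$ if there is none. Define $y_t$ similarly.

We claim that only groups $g<x_t$ of $X_t$ contain matched leaves. Suppose a leaf of group $g\ge x_t$ is matched. Take a matched node $v$ at level $x_t$, with partner $w\in Y_t$. For $t=1,2$, the leaf descends from $v$, but no leaf attached to $Y_{t+1}$ descends from $w$. For $t=0$, the leaf does not descend from $v$, but every leaf attached to $Y_1$ descends from $w$. Both cases violate ancestry. The same argument applies to the groups of $Y_t$.

Put $\Lambda(x,y)=(h+h')\min(x,y)-hx-h'y$. The gain is therefore at most
$$\sum_t\big(\kappa_t+C_t[y_t,x_t]+\Lambda(x_t,y_{t+1})\big).$$

Conversely, this value is attained for every choice of the $x_t$ and $y_t$. Align the three pairs of suffixes optimally. Then match, in left-to-right order, as many leaves as possible between groups $g<x_t$ of $X_t$ and groups $g<y_{t+1}$ of $Y_{t+1}$. In both trees, the matched nodes of path 0 are ancestors of all other matched nodes. Below them come, from left to right: leaves, path 1, leaves, path 2, leaves. So this is a mapping.

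Finally, $\Lambda(x,x)=0$ and $\Lambda(x,y)\le-W|x-y|$. Since the matrices are $W$-BD, replacing each $y_{t+1}$ by $x_t$ cannot lower the sum. This proves (a).

In (b), the two subtrees contain exactly $i$ groups of $X_0$ and $j$ groups of $Y_0$. The same argument gives $\kappa_1+\kappa_2+hi+h'j$ plus the maximum of
$$\Lambda(i,y_1)+C_1[y_1,x_1]+\Lambda(x_1,y_2)+C_2[y_2,x_2]+\Lambda(x_2,j).$$
This maximum is attained with $y_1=i$, $y_2=x_1$ and $x_2=j$. ∎

We build spine pairs from gains that telescope along diagonals, a device used with large costs in [6].

**Lemma 6.** *Every $W$-BD matrix has a spine pair with slopes $h=h'=W$, length $O(N)$ and gains in $[0,6W]$. It also has one with the same slopes, length $O(WN)$ and gains in $\{0,1\}$.*

*Proof.* For $0\le x,y\le2N$, put $\tilde C[y,x]=C[\min(y,N),\min(x,N)]-C[0,0]$ and
$$\Phi(x,y)=\min\{\,W(6N-x-y)+\tilde C[y,x],\ \ 6W(2N-x),\ \ 6W(2N-y)\,\}.$$
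The first term lies in $[0,6NW]$. Hence $\Phi$ equals that term on $[0,N]^2$, and $\Phi$ vanishes when $x=2N$ or $y=2N$. Each term is nonincreasing in both variables, and drops by at most $6W$ in a horizontal, vertical or diagonal step. The same therefore holds for $\Phi$.

Let both strings have symbols $0,\dots,2N-1$, with gains
$$\eta(x,y)=\Phi(x,y)-\Phi(x+1,y+1).$$
By monotonicity and telescoping, any alignment of the suffixes from $x$ and $y$ gains at most $\Phi(x,y)$. The diagonal alignment gains exactly this. Let level $g<N$ be symbol $g$, and let level $N$ be the rest.

For the second claim, interpolate $\Phi$ bilinearly, sample it at spacing $1/(12W)$, and round down. The result is nonincreasing and vanishes on the two far sides. It drops by 0 or 1 in each diagonal step, and agrees with $\Phi$ at the original points. Apply the same construction, with $12W$ symbols in each level below $N$. ∎

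*Proof of Theorem 1.* Use the second spine pair of Lemma 6, and groups of $2W$ leaves with gain 1. Give all irregular pairs gain 0, so some optimal mapping is regular. The trees have $O(WN)$ nodes and gains in $\{0,1\}$. Lemma 5(b) gives (3)⇒(1), and Lemma 5(a) gives the statement about triangles. ∎

For growing $W$, use the first spine pair and groups of one leaf with gain $2W$. The trees then have $O(N)$ nodes and costs $O(W)$.

### 4.2 Unit costs

Now a pair gains 2 if its labels are equal, and 1 otherwise. We use formula gadgets in the style of [1,2] and separators in the style of [8]. Write LCS for the length of a longest common subsequence.

**Lemma 7.** *Three $s$-explicit $1$-BD matrices have unit-cost spine pairs with common slopes $h,h'\ge1$ and $h+h'$ even. These can be built in $N\cdot\mathrm{poly}(s,\log N)$ time.*

*Proof.* Take $\Phi$ and $\eta$ from the first construction in Lemma 6, with $W=1$. Extend both by zero for $y\ge2N$. The value $\eta(x,y)\in[0,6]$ is obtained from $x$, $y$ and two matrix entries by $O(1)$ additions and comparisons. So each predicate $\eta(x,y)\ge r$ has a formula of size $s\cdot\mathrm{polylog}\,N$, in bits that depend only on $x$ or only on $y$.

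*Gadgets.* Suppose the pairs of strings $(P_1,Q_1)$ and $(P_2,Q_2)$ use disjoint alphabets. Then $\mathrm{LCS}(P_1P_2,Q_1Q_2)$ is the sum of their LCS values, and $\mathrm{LCS}(P_1P_2,Q_2Q_1)$ is their maximum. Two equal runs of a fresh symbol represent a constant.

Push negations to the leaves of a formula. We represent each gate by strings whose LCS is a constant $\rho$ plus the gate's truth value.

- A literal uses one symbol on each side, equal exactly when the literal is true.
- For OR, add a constant to equalize the two offsets, and take the maximum.
- For AND, take the maximum of the sum and the constant $\rho_1+\rho_2+1$.

Offsets are bounded by the formula size, so the lengths are at most quadratic in it. Summing the six predicates gives strings $P(x),Q(y)$ of a common length $\ell=\mathrm{poly}(s,\log N)$ with
$$\mathrm{LCS}(P(x),Q(y))=\rho+\eta(x,y).$$
Pad with constants and with unmatchable symbols, so that $\rho$ and $\ell$ are the same for all three matrices and $\rho+\ell$ is even.

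*Strings.* With fresh symbols $\alpha,\beta$, define
$$X=\Big(\prod_{x=0}^{2N-1}P(x)\,\alpha^{2\ell}\Big)\beta^{3N\ell},\qquad Y=\prod_{y=0}^{3N-1}Q(y)\,\beta^{\ell}\alpha^{2\ell}.$$
Level $g<N$ is block $g$, and level $N$ is the rest. We claim that for $x,y\le N$ the LCS of $X_{\ge x}$ and $Y_{\ge y}$ is
$$\Psi(x,y)=\Phi(x,y)+(\ell+\rho)(2N-x)+\ell(3N-y).$$
This value is attained by aligning blocks diagonally, and then matching the $\beta$'s of the remaining blocks of $Y$.

For the upper bound, take any common subsequence. List the pairs $(i,j)$ for which it matches a symbol of $P(i)$ to one of $Q(j)$. They form a chain in the coordinatewise order, and each contributes at most $\rho+\eta(i,j)\le\ell$.

Between consecutive pairs $(i,j)$ and $(i',j')$, only $\alpha$'s are matched, at most $2\ell\min(i'-i,j'-j)$ of them. Together with the contribution of $(i,j)$, this is at most $\Psi(i,j)-\Psi(i',j')$. If both indices increase, this follows from $\Phi(i,j)-\Phi(i',j')\ge\eta(i,j)$. Otherwise no $\alpha$ is matched, and $\Psi$ drops by at least $\ell$. Likewise, the matches before the first pair number at most the drop in $\Psi$ from $(x,y)$ to that pair.

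After the last pair $(i,j)$, some number $u\le2\ell(2N-i)$ of $\alpha$'s are matched, followed by $\beta$'s. The $\alpha$'s use at least $u/(2\ell)$ blocks of $Y$, whose $\beta$'s are then unavailable. These matches therefore number at most $\ell(2N-i)+\ell(3N-j)$. Adding the last pair's contribution gives at most $\Psi(i,j)$. If the list is empty, the same count applies from $(x,y)$. The claim follows.

*Relabelings.* Insert $\ell$ copies of a fresh dummy symbol before every symbol of each $Q(y)$, and after its last symbol. Append $3N\ell$ more dummies to $Y$.

An alignment gains its number of pairs plus its number of equal pairs, so at most $|X_{\ge x}|+\Psi(x,y)$. The diagonal alignment attains this bound, because each of its unmatched symbols in $X$ can be paired with a dummy. Since $|X_{\ge x}|=3\ell(2N-x)+3N\ell$, we obtain a spine pair with $h=1+\rho+4\ell$ and $h'=1+\ell$. ∎

*Proof of Theorem 2.* Use these spine pairs, with groups of $(h+h')/2$ leaves that all share a fresh label. For $t=1,2$, append $L$ copies of a fresh label $\tau_t$ to both $X_t$ and $Y_t$. This only adds $2L$ to $\kappa_t$. Choose $L$ to be more than twice the number of other nodes of $F$.

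Matching both tails gains $4L$. A mapping that contains no pair labeled $(\tau_t,\tau_t)$, for some $t$, gains less than $4L$. So an optimal mapping contains such a pair $(a_t,b_t)$ for both $t=1$ and $t=2$.

The position of a node of $F$ relative to $a_1$ and $a_2$ determines its role. Nodes of $X_0$ are ancestors of both. Nodes of $X_t$, for $t=1,2$, are comparable only with $a_t$. The leaves attached to $X_0$, $X_1$ and $X_2$ lie respectively to the left of both, between them, and to the right of both.

The same holds in $G$, where the three leaf classes are those attached to $Y_1$, $Y_2$ and $Y_0$. Mappings preserve these positions. Hence the optimal mapping is regular, and Lemma 5(a) applies. ∎

### 4.3 Shallow trees

We prove Theorem 3(b). Put $D=d^2$. Let $C_1,C_2,C_0$ have dimensions $D\times N$, $N\times N$ and $N\times D$, indexed from 0. Shift their entries into a range $[0,E]$.

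We encode the three matrices in a layered graph, and the graph in forests of constant depth. We then add $d$ nested nodes to each forest, so that their $d^2$ pairs can close the triangle.

**The layered graph.** Vertices are pairs $(t,z)$ with $0\le t\le T$. An edge goes from layer $t$ to layer $t+1$ and changes $z$ by $-1$, $0$ or $1$. Weights are 0 unless stated otherwise.

A *block* for a matrix $C$, with offset $z_0$, has local times $u=0,\dots,2N$.

- Row $i$ has a rising lane $z=z_0+2i+u$, for $u\le2N-1$.
- Column $k$ has a falling lane $z=z_0+2N+1+2k-u$.
- At time $u=N+k-i$, a level edge of weight $C[i,k]$ leads from rising lane $i$ to falling lane $k$.

The parity of $z-u$ shows that rising and falling lanes share no vertex. A path that enters at $z_0+2i$ and crosses the block therefore takes exactly one level edge. It leaves at $z_0+1+2k$ for some $k$, having gained $C[i,k]$.

The graph has the following six phases, so $T=O(N)$.

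1. There are $2N$ layers with all edges present.
2. There are $D$ layers with only level edges, at $z=2s$ for $0\le s<D$.
3. There are blocks for $C_1$, $C_2$ and $C_0$, with offsets $0$, $1$ and $2$. The columns of $C_0$ are reversed, so column $s'$ exits at $z=2D+1-2s'$.
4. There are $2D+1$ layers with only falling edges, taking this exit to $z=-2s'$.
5. There are $D$ layers with only level edges, at $z=-2s'$ for $0\le s'<D$.
6. There are $2N$ layers with all edges present.

A path from $(0,0)$ to $(T,0)$ chooses indices $s,i,k,s'$ and has weight $C_1[s,i]+C_2[i,k]+C_0[k,s']$. Every choice occurs.

**The forests.** Let $F$ consist of $T$ copies of the five-node tree $r(r'(l_1,l_2),l_3)$. Let $G$ consist of $2T$ leaves. The vertex $(t,z)$ stands for having used $t$ trees of $F$ and $2t+z$ leaves of $G$.

A falling edge matches $r$ to the next leaf. A level edge matches $r',l_3$ to the next two leaves. A rising edge matches $l_1,l_2,l_3$ to the next three.

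A pair consisting of a leaf of $G$ and a node of $F$ whose subtree has $q$ leaves gets gain $\mu(q+1)$, for a large $\mu$. A pair involving $r$, $r'$ or $l_1$ identifies one possible edge. Add that edge's weight to the gain if the edge is present, and set the gain to 0 if it is absent.

Discard pairs of gain 0 from any mapping. The matched nodes of $F$ are pairwise incomparable, so the multiples of $\mu$ total at most $5T\mu$. Equality holds exactly when all leaves of $F$ are covered and all leaves of $G$ are matched. Such *complete* mappings correspond exactly to paths from $(0,0)$ to $(T,0)$, and each gains $5T\mu$ plus the weight of its path.

**Closing the triangle.** For $0\le a,b<d$, put
$$t_a=2N+da,\qquad y_b=4N+2d(d-1)+2b.$$
Add to $F$ a node $f_a$ enclosing trees $t_a+1,\dots,T-t_a$. Add to $G$ a node $g_b$ enclosing leaves $y_b+1,\dots,2T-y_b$. Put a root above each forest. The depth is now at most $d+4$.

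Every pair $(f_a,g_b)$ gets gain $\gamma=3E+1$, and all other pairs involving new nodes get gain 0. With $\mu=TE+d\gamma+1$, every optimal mapping is complete.

A complete mapping admits the pair $(f_a,g_b)$ exactly when its path visits $(t_a,\,y_b-2t_a)$ and $(T-t_a,\,2t_a-y_b)$. These vertices lie in phases 2 and 5. Moreover,
$$y_b-2t_a=2\big(b+d(d-1-a)\big).$$
So the condition is $s=s'=b+d(d-1-a)$. The last expression is a bijection from pairs $(a,b)$ to $\{0,\dots,D-1\}$. Hence exactly one such pair can be added if $s=s'$, and none otherwise.

Since $\gamma$ exceeds every path weight,
$$\mathrm{sim}(F,G)=5T\mu+\gamma+\max_{s,i,k}\big(C_1[s,i]+C_2[i,k]+C_0[k,s]\big).$$
The trees have $O(N)$ nodes, and their gain table takes $O(N^2)$ time to write. ∎

## 5 Conclusions

For bounded costs, computing all subtree distances and multiplying bounded-difference matrices have the same complexity. Progress on the exponent of either problem transfers to the other. With unit costs, a single distance still encodes the triangle problem for explicit matrices. For shallow trees with large costs, the dependence on depth is quadratic, up to the savings available for min-plus problems.

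Three questions remain. The first is whether the common exponent in Theorem 1 is below $(3+\omega)/2$. The second is whether a single distance can be computed polynomially faster than all subtree distances. The third is whether unit costs are strictly easier than costs in $\{1,2\}$.
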